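# Joris's theorem in ultradifferentiable classes: the exact condition on the weights and the optimal loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p,q$ be coprime. We prove that $f^p,f^q\in\mathcal E^{[\mathfrak M]}$ implies $f\in\mathcal E^{[\mathfrak M]}$ for every weight matrix $\mathfrak M$ of moderate growth. No regularity or concavity assumption is needed. For classes containing the analytic functions in the usual strict sense, moderate growth is also necessary, except in the one-dimensional quasianalytic case. For arbitrary weights and for finite smoothness, the loss of derivatives is at most a factor $p+q$, and this factor is optimal.

## 1. Introduction

### Setting

Functions are complex valued. Throughout, $2\le p<q$ are coprime integers and $b=p+q$.

A *weight sequence* is a positive log-convex sequence $M$ with $1=M_0\le M_1$ and $M_k^{1/k}\to\infty$. Put $m_k=M_k/k!$. A *weight matrix* $\mathfrak M$ is a family of weight sequences that is totally ordered pointwise. For $f$ smooth near $X\subset\mathbb R^d$, let
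$$\|f\|_{M,\rho,X}=\sup\Big\{\frac{|\partial_v^kf(x)|}{\rho^kM_k}: x\in X,\ |v|=1,\ k\ge0\Big\}.$$
Since $M_jM_k\le M_{j+k}$, Leibniz's rule gives
$$\|fg\|_{M,2\rho,X}\le\|f\|_{M,\rho,X}\|g\|_{M,\rho,X}.\tag{1}$$

The Roumieu ring $\mathcal E_d^{\{\mathfrak M\}}$ consists of the germs at $0\in\mathbb R^d$ whose norm on some neighbourhood is finite for some $M\in\mathfrak M$ and $\rho>0$. For the Beurling ring $\mathcal E_d^{(\mathfrak M)}$, the norm on that neighbourhood must be finite for all $M$ and $\rho$. By polarization these are the usual classes. Square brackets stand for either type. A class is *non-quasianalytic* if it contains a nonzero function with compact support.

The matrix has *[moderate growth]* if the condition
$$\exists C\ \forall j,k:\quad M_{j+k}\le C^{j+k}N_jN_k\tag{2}$$
holds for every $M\in\mathfrak M$ with some $N\in\mathfrak M$ (Roumieu), or for every $N\in\mathfrak M$ with some $M\in\mathfrak M$ (Beurling).

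A ring of germs has *property $(\mathscr D)$* if it contains $f$ whenever it contains two coprime powers of $f$.

### Known results

Joris [J] proved $(\mathscr D)$ for $C^\infty$. Amemiya and Masuda [AM] gave a proof using formal power series. An argument of the MathOverflow user fedja, described in [T2], shows that $f^p,f^q\in C^{ck}$ implies $f\in C^k$ for large $k$, with a crude constant $c=c(p,q)$. Thilliez [T2] adapted it to Denjoy–Carleman classes with moderate growth and log-convex $m$.

Nenning, Rainer and Schindl [NRS1] treated weight matrices, with restrictions on the dimension that they removed in [NRS2]. The best previous result is [NRS2, Theorem 1.1]: property $(\mathscr D)$ holds in all dimensions if $\mathfrak M$ has [moderate growth] **and is [regular]**. Regularity requires $m_k^{1/k}\to\infty$ and a weak form of log-convexity of the sequences $m$. It forces stability under composition. For Braun–Meise–Taylor classes $\mathcal E^{[\omega]}$ it amounts to concavity of $\omega$, up to equivalence.

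In the other direction, Thilliez [T2] showed that $(\mathscr D)$ fails for the particular non-quasianalytic weights $m_k=e^{\lambda k^2}$. For quasianalytic, derivation closed Denjoy–Carleman classes with log-convex $m$, property $(\mathscr D)$ holds in dimension one without moderate growth [T1].

### New results

**Theorem A.** *Let $\mathfrak M$ be a weight matrix.*

1. *If $\mathfrak M$ has [moderate growth], then $\mathcal E_d^{[\mathfrak M]}$ has property $(\mathscr D)$ for every $d$.*
2. *Assume that $m_k^{1/k}\to\infty$ for all $M\in\mathfrak M$, and that $d\ge2$ or the class is non-quasianalytic. If $\mathfrak M$ does not have [moderate growth], there is a smooth germ $f\notin\mathcal E_d^{[\mathfrak M]}$ with $f^j\in\mathcal E_d^{[\mathfrak M]}$ for all $j\ge2$.*

The matrix associated with a weight function always has moderate growth [NRS1, §4.5]. This gives the following.

**Corollary.** *Every Braun–Meise–Taylor class, of either type and in every dimension, has property $(\mathscr D)$.*

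The introduction of the arXiv version of [NRS2] asserts that equivalence to a concave weight is necessary for this conclusion. The Corollary shows that this assertion is incorrect as stated. Their Theorem 1.1 is not affected.

For arbitrary weights we have an estimate with loss. Put $M^{\langle b\rangle}_k=M_{bk}^{1/b}$.

**Theorem B.** *Let $U\subset\mathbb R^d$ be open and let $f:U\to\mathbb C$ be any function.*

1. *If $k\ge1$ and $f^p,f^q\in C^{bk}(U)$, then $f\in C^{k-1,1}_{\rm loc}(U)$. If $d=1$, then $f\in C^k(U)$.*
2. *If $f^p,f^q$ are smooth, then so is $f$. For every weight sequence $M$, every $\rho>0$ and every $X\subset U$ for which the norms on the right are finite,*
$$\|f\|_{M^{\langle b\rangle},\rho,X}^{\,b}\le C_b\,\|f^p\|_{M,\rho,X}\,\|f^q\|_{M,\rho,X},$$
*where $C_b$ depends only on $b$.*

For $(p,q)=(j,j+1)$ the loss factor is $2j+1$, whereas the method of [T2, NRS1, NRS2] loses a factor greater than $j(j+1)$. Let $G^\lambda_k=e^{\lambda k^2}$, so that $(G^\lambda)^{\langle b\rangle}=G^{b\lambda}$.

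**Theorem C.** *The factor $b=p+q$ is optimal. Precisely, let $1\le\kappa<b$.*

1. *For all large $k$ there is $f\notin C^k(\mathbb R)$ with $f^p,f^q\in C^{\lceil\kappa k\rceil}(\mathbb R)$.*
2. *For every $\lambda>0$ there is $f\notin\mathcal E_1^{\{G^{\kappa\lambda}\}}$ with $f^p,f^q\in\mathcal E_1^{\{G^\lambda\}}$.*

**Two examples.** Let $M_k=\mu_1\cdots\mu_k$, where $\log\mu_k$ is piecewise linear in $\log k$ with slopes $3$ and $1/2$. Arrange that $\mu_k\ge k^2$ and that the pieces of slope $1/2$ become arbitrarily long. Then $M$ has moderate growth and defines a Braun–Meise–Taylor class [BMM]. Since $m_k^{1/k}\asymp\mu_k/k$ is not almost increasing, the class is not stable under composition [RS]. So Theorem A(1) covers it and [NRS2] does not.

Next let $m_{k+1}/m_k=s!$ for $k_s\le k<k_{s+1}$, with $k_s$ increasing fast enough. This class is quasianalytic and derivation closed, and $m$ is log-convex, but moderate growth fails. Property $(\mathscr D)$ holds for $d=1$ by [T1] and fails for $d\ge2$ by Theorem A(2). Thus the exception in Theorem A(2) cannot be removed. The example also answers a question in the introduction of [NRS1] negatively: Thilliez's theorem on smooth roots of monic polynomials with quasianalytic coefficients does not extend to $d\ge2$. Related counterexamples for division, with specially constructed weights, were recently obtained in [BK].

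## 2. An inequality for Taylor coefficients

The positive results rest on the following inequality, which replaces holomorphic approximation. For a polynomial $P$, write $\|P\|=\max_{|t|\le1}|P(t)|$, with $t$ complex.

**Proposition 1.** *Let $f=\sum a_jt^j\in\mathbb C[[t]]$, $k\ge1$ and $n=bk$. Let $P,Q$ be the truncations of $f^p,f^q$ to degree at most $n$. Then*
$$|a_k|\le4n\,\big(3bn^2\|P\|\|Q\|\big)^{1/b}.$$

The Wronskian used below is the one from the Mason–Stothers theorem. The length estimate is the classical Crofton argument.

*Proof.* Both sides are continuous in $a_0,\dots,a_n$, so we may assume $a_0\ne0$. Put $B=\|P\|\|Q\|$ and
$$W=qP'Q-pPQ'.$$
Since $q(f^p)'f^q=pf^p(f^q)'$, the polynomial $W$ is divisible by $t^n$. Bernstein's inequality gives $\|W\|\le bnB$. Hence
$$|W(t)|\le bnB|t|^n\qquad(|t|\le1).\tag{3}$$

*Step 1: a contour.* Choose $A>3bn^2B$ that is not the modulus of a critical value of $PQ/t^n$. Let $\Omega$ be the component containing $0$ of
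$$\{|t|<1:\ |P(t)Q(t)|>A|t|^n\}.$$
Since $A>B$, its closure lies in the open unit disc. The closure contains no zero of $PQ$. The oriented boundary $\Gamma$ of $\Omega$ is a finite union of smooth Jordan curves, on which $|PQ|=A|t|^n$.

The real polynomial $|PQ|^2-A^2|t|^{2n}$ has degree at most $4n$ and has no zero on the unit circle. So every line meets $\Gamma$ in at most $4n$ points. Integrating this bound over horizontal lines, vertical lines and lines through $0$ gives
$$\operatorname{length}\Gamma\le16n,\qquad\int_\Gamma|d\arg t|\le4\pi n.\tag{4}$$

*Step 2: a holomorphic root.* Let $\gamma$ be a component of $\Gamma$, and let $w_P,w_Q$ be the winding numbers of $P,Q$ along $\gamma$. By (3) and (4),
$$|qw_P-pw_Q|=\Big|\frac1{2\pi i}\int_\gamma\frac{W}{PQ}\,dt\Big|\le\frac{16n\cdot bnB}{2\pi A}<1.$$
Thus $qw_P=pw_Q$. By coprimality, $(w_P,w_Q)$ is an integer multiple of $(p,q)$. So the winding number of $PQ$ along $\gamma$ is divisible by $b$.

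The boundary curves generate $H_1(\overline\Omega,\mathbb Z)$. Therefore $PQ=u^b$ for a nonvanishing function $u$ holomorphic near $\overline\Omega$, and we may take $u(0)=a_0$. Since $u^b\equiv f^b$ modulo $t^{n+1}$, also $u\equiv f$ modulo $t^{n+1}$.

*Step 3: Cauchy's formula.* Put $F=u/t^k$. Then $|F|=A^{1/b}$ on $\Gamma$, and
$$\int_\Gamma F\,\frac{dt}t=2\pi i\,a_k,\qquad\int_\Gamma\overline F\,\frac{dt}t=A^{2/b}\int_\Gamma\frac{t^{k-1}}{u}\,dt=0.$$
Subtracting the conjugate of the second identity from the first gives
$$a_k=\frac1\pi\int_\Gamma F\,d\arg t.$$
By (4), $|a_k|\le4nA^{1/b}$. Let $A$ decrease to $3bn^2B$. ∎

## 3. The positive results

**Proof of Theorem B(1).** Put $g=f^p$, $h=f^q$ and $n=bk$. Choose integers $\alpha,\beta$ with $\alpha p+\beta q=1$. On the open set $\{g\ne0\}$, the function $f=g^\alpha h^\beta$ is $C^n$. Since $|f|=|g|^{1/p}$, it is continuous everywhere.

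First let $d=1$. Put $S_g(x,r)=\sum_{l\le n}|g^{(l)}(x)|r^l/l!$, and define $S_h$ likewise. If $f(x)\ne0$, apply Proposition 1 to the Taylor polynomial of $t\mapsto f(x+rt)$. This gives
$$\Big(\frac{r^j|f^{(j)}(x)|}{j!}\Big)^b\le3bn^2(4n)^b\,S_g(x,r)S_h(x,r)\qquad(1\le j\le k,\ r>0).\tag{5}$$

Let $Z$ be the closed set where $g,g',\dots,g^{(pk)}$ all vanish. At $x\notin Z$, the function $g$ vanishes to some exact order $s\le pk$. Then $|h(x+t)|\asymp|t|^{sq/p}$ with $sq/p<n$, so Taylor's formula shows that $sq/p$ is an integer. Hence $s=pl$ with $l\le k$, and
$$g(x+t)=t^{pl}g_1(t),\qquad h(x+t)=t^{ql}h_1(t).$$
Here $g_1,h_1\in C^{n-ql}\subset C^k$ are nonzero at $0$. Thus $f(x+t)=t^lg_1^\alpha h_1^\beta$ is $C^k$ near $t=0$. The zeros of $f$ outside $Z$ are isolated, so (5) holds on $U\setminus Z$ by continuity.

At $z\in Z$ we have $g(z+t)=o(|t|^{pk})$, hence $h(z+t)=o(|t|^{qk})$. Therefore $S_g(z,r)S_h(z,r)=o(r^n)$. In (5), let first $x\to z$ with $x\notin Z$, and then $r\to0$. We obtain $f^{(j)}(x)\to0$ for $1\le j\le k$.

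So $f,f',\dots,f^{(k)}$, extended by zero on $Z$, are continuous. For $z\in Z$ and nearby $x\notin Z$, apply the mean value inequality between $x$ and the point of $Z$ in the segment $[z,x]$ nearest to $x$. It shows that each of the first $k$ extended functions has derivative zero at $z$. Hence $f\in C^k(U)$, and (5) holds everywhere.

For general $d$, it follows that $f$ is $C^k$ along lines. By (5), the derivatives $\partial_v^jf$ with $j\le k$ are locally bounded. By Fubini's theorem they are the distributional derivatives of $f$. The operators $\partial_v^j$ span all partial derivatives of order $j$, so $f\in W^{k,\infty}_{\rm loc}=C^{k-1,1}_{\rm loc}$. ∎

**Proof of Theorem B(2).** By part (1), $f$ is smooth. The estimate of order zero follows from $|f|^b=|g||h|$. For $k\ge1$, put $n=bk$ and $\xi=\rho M_n^{1/n}$. Log-convexity gives $\rho^lM_l\le\xi^l$ for $l\le n$.

Apply (5) on a line through $x\in X$, with $j=k$ and $r=k/\xi$. Then $S_g\le e^k\|g\|_{M,\rho,X}$, and likewise for $h$. Hence
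$$\Big(\frac{|\partial_v^kf(x)|}{\xi^k}\Big)^b\le3bn^2(4n)^b\Big(\frac{k!}{k^k}\Big)^be^{2k}\,\|g\|_{M,\rho,X}\|h\|_{M,\rho,X}.$$
Since $b>2$, Stirling's formula shows that the numerical factor is bounded in $k$. Finally, $\xi^k=\rho^kM_k^{\langle b\rangle}$. ∎

**Proof of Theorem A(1).** Condition (2) implies $M_{2k}^{1/2}\le C^kN_k$. Choose $s$ with $2^s\ge b$ and iterate $s$ times. With log-convexity, this gives
$$M_{bk}^{1/b}\le M_{2^sk}^{1/2^s}\le C^kN_k$$
for every $M$ with some $N,C$ (Roumieu), or for every $N$ with some $M,C$ (Beurling). Now apply Theorem B(2). ∎

## 4. Necessity of moderate growth

We prove Theorem A(2). It suffices to find $f$ outside the class with $f^2,f^3$ in the class. Such an $f$ is smooth by Theorem B.

### Reduction

Let $\omega_M(\xi)=\sup_j\log(\xi^j/M_j)$ for $\xi>0$. We use the standard facts
$$M_j=\sup_{\xi>0}\xi^je^{-\omega_M(\xi)},\qquad\log\xi=o(\omega_M(\xi))\quad(\xi\to\infty).$$
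The assumption $m_k^{1/k}\to\infty$ means that
$$j!\le C_\varepsilon\varepsilon^jM_j\quad\text{for every }\varepsilon>0.\tag{6}$$
Hence $\omega_M(\xi)=o(\xi)$. Also, entire functions have finite norms $\|\cdot\|_{M,\rho,\mathbb B}$ on the unit ball $\mathbb B$, for all $\rho$.

Call a pair $(M,N)$ *tame* if, for some $C$,
$$\omega_N(\xi)\le\tfrac9{10}\,\omega_M(C\xi)+C\qquad(\xi>0).$$
It is enough to check this for large $\xi$. Since $(9/10)^7<1/2$, a chain of seven tame pairs from $M$ to $N$ yields $2\omega_N(\xi)\le\omega_M(C\xi)+C$. Then
$$M_{j+k}=\sup_\xi(C\xi)^{j+k}e^{-\omega_M(C\xi)}\le e^CC^{j+k}N_jN_k,$$
which gives (2).

The ordered set $\mathfrak M$ embeds in $\mathbb R$ by $M\mapsto\sum2^{-k}\arctan M_k$, so it has cofinal and coinitial sequences. Since [moderate growth] fails, we can make the following choices for $s\ge1$.

* *Roumieu case.* There is $M\in\mathfrak M$ such that no pair $(M,N)$ with $N\in\mathfrak M$ is tame. This remains true if $M$ is enlarged. Take $M^s=M$, $\rho_s=1$, $\sigma_s=s$, and a nondecreasing cofinal sequence $N^s\ge M$.
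* *Beurling case.* There is $N\in\mathfrak M$ such that no pair $(M,N)$ with $M\in\mathfrak M$ is tame. Take $N^s=N$, $\sigma_s=1$, $\rho_s=1/s$, and a nonincreasing coinitial sequence $M^s\le N$.

Write
$$|u|_s=\|u\|_{M^s,\rho_s,\mathbb B},\qquad[u]_s=\|u\|_{N^s,\sigma_s,\mathbb B/s}.$$
The first quantity is nondecreasing in $s$ and the second is nonincreasing. It suffices to construct $f$ with
$$|f^2|_s+|f^3|_s<\infty,\qquad[f]_s\ge s\qquad\text{for all }s.\tag{7}$$
Adding dummy variables reduces the problem to the following two cases.

### The non-quasianalytic case, $d=1$

There is a nonzero compactly supported $\chi$ with $\|\chi\|_{M^s,\rho,\mathbb R}<\infty$ for all $s,\rho$. In the Beurling case this is the hypothesis. In the Roumieu case, enlarge $M$ so that $\mathcal E^{\{M\}}$ is non-quasianalytic; then so is $\mathcal E^{(M)}$, by the Denjoy–Carleman theorem.

Convolving dilates of $|\chi|^2$ with indicator functions gives cutoffs $\chi_s$ with the same finiteness property. Choose them with disjoint supports, with $\operatorname{supp}\chi_s\subset(0,1/s)$, and with $\chi_s=1$ near some point. Put
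$$u_s=\lambda\chi_se^{i\xi x},\qquad\lambda=\exp\big(-\tfrac9{10}\omega_{M^s}(6\xi/\rho_s)\big).$$
By (1),
$$|u_s^2|_s+|u_s^3|_s\le C_s\lambda^2e^{\omega_{M^s}(6\xi/\rho_s)}\to0\qquad(\xi\to\infty).$$
On the other hand, $[u_s]_s\ge\lambda e^{\omega_{N^s}(\xi/\sigma_s)}$. This is unbounded as $\xi\to\infty$, because $(M^s,N^s)$ is not tame. Choose $\xi$ with $|u_s^2|_s+|u_s^3|_s\le2^{-s}$ and $[u_s]_s\ge s$. Then $f=\sum u_s$ satisfies (7).

### The case $d=2$

Cutoffs may not exist, so we use entire building blocks. Put $\phi(x,y)=y^2-ix$. Using a function whose complex zeros approach the real plane tangentially is an idea of Thilliez (see [T2, §2.1]). Building blocks of a different kind are summed in [BK].

**Lemma 2.** *Let $M\le N$ be weight sequences such that (6) holds and $(M,N)$ is not tame. Let $\rho,\sigma>0$, and let $V$ be a neighbourhood of $0\in\mathbb R^2$. There are entire functions $u_\xi$ such that, as $\xi\to\infty$:*

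1. *every partial derivative of $u_\xi$, including $u_\xi$ itself, tends to $0$ uniformly on $\mathbb R^2$;*
2. *$\phi^2u_\xi$, $u_\xi^2$ and $u_\xi^3$ tend to $0$ in $\|\cdot\|_{M,\rho,\mathbb R^2}$;*
3. *$\limsup\|\phi u_\xi\|_{N,\sigma,V}=\infty$.*

*Proof.* For an integer $K\ge1$ and $a>0$, let
$$\eta_{K,a}(y)=\Big(\frac{y^2}a\,e^{1-y^2/a}\Big)^K.$$
Since $te^{1-t}\le1$ for $t\ge0$, we have $|\eta_{K,a}(y)|\le e^{2K(\operatorname{Im}y)^2/a}$ for complex $y$. Cauchy's estimate with radius $(ja/4K)^{1/2}$ gives
$$|\eta_{K,a}^{(j)}(y)|\le\big(j!\,(4eK/a)^j\big)^{1/2}\qquad(y\in\mathbb R).\tag{8}$$

For large $\xi$, set
$$K=\lceil\omega_M(12\xi/\rho)\rceil,\qquad a=8K/\xi,\qquad\lambda=e^{-4K/5},\qquad\eta=\eta_{K,a}.$$
Then $a\to0$ and $K/\log\xi\to\infty$. Define
$$u=u_\xi=\lambda\,\eta(y)\Big(\int_0^\xi e^{-\tau\phi}\,d\tau\Big)^2=\lambda\,\eta(y)\Big(\frac{1-e^{-\xi\phi}}{\phi}\Big)^2.$$

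*Upper bounds.* For $l\in\{1,2,3\}$ and $0\le\tau\le6\xi$, direct computation gives
$$\eta^le^{-\tau\phi}=\Big(1+\frac{8\tau}{l\xi}\Big)^{-lK}\eta_{lK,a'}(y)\,e^{i\tau x},\qquad\text{where }\ \frac{lK}{a'}=\frac{l\xi}8+\tau\le7\xi.\tag{9}$$
By (8) and (9), each fixed derivative of $u$ is bounded by a constant times $\lambda$ times a power of $\xi$. This proves assertion 1.

We have $\xi^j\le e^K(\rho/12)^jM_j$. Together with (6) and (8), this gives $\|\eta_{lK,a'}\|_{M,\rho/2}\le Ce^{K/2}$. Here norms are taken over $\mathbb R^2$, and $C$ is independent of $\xi$ and $\tau$. Also $\|e^{i\tau x}\|_{M,\rho/2}\le e^K$. By (1) and (9),
$$\|\eta\|_{M,\rho}\le Ce^{K/2},\qquad\|\eta^le^{-\tau\phi}\|_{M,\rho}\le Ce^{3K/2}\Big(1+\frac{8\tau}{l\xi}\Big)^{-lK}.$$
Since $\phi^2u=\lambda\eta(1-2e^{-\xi\phi}+e^{-2\xi\phi})$, we obtain
$$\|\phi^2u\|_{M,\rho}\le C\lambda\big(e^{K/2}+9^{-K}e^{3K/2}\big)\to0.$$
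For $l=2,3$, write $u^l$ as an integral over $[0,\xi]^{2l}$. Then
$$\|u^l\|_{M,\rho}\le C\lambda^l\xi^{2l}e^{3K/2}\le C\xi^6e^{-K/10}\to0.$$
This proves assertion 2.

*Lower bound.* We have
$$\phi u=\lambda\eta\Big(\int_0^\xi-\int_\xi^{2\xi}\Big)e^{-\tau\phi}\,d\tau,\qquad\eta(\sqrt a)=1.$$
For $j\le K$, since $a\xi=8K$,
$$\int_\xi^\infty\tau^je^{-a\tau}d\tau\le e^{-4K}j!\,(2/a)^{j+1}\le\frac{j!}{4a^{j+1}}.$$
Using $a\le1$ and $j!\ge(K/10)^je^{-K/10}$, we get
$$|\partial_x^j(\phi u)(0,\sqrt a)|\ge\frac{\lambda\,j!}{2a^{j+1}}\ge\frac12e^{-9K/10}\Big(\frac\xi{80}\Big)^j\qquad(j\le K).$$

Suppose assertion 3 fails. Put $c=\min\{1/(80\sigma),\,12/(e\rho)\}$. For large $\xi$ the point $(0,\sqrt a)$ lies in $V$, so $(c\xi)^j/N_j\le Ce^{9K/10}$ for $j\le K$. For $j>K$,
$$(c\xi)^j/N_j\le e^{-j}(12\xi/\rho)^j/M_j\le e^{K-j}\le1.$$
Thus $\omega_N(c\xi)\le\frac9{10}\omega_M(12\xi/\rho)+C'$ for large $\xi$. So $(M,N)$ is tame, a contradiction. ∎

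We now construct $f_s=\phi h_s$ with $h_s$ entire, starting from $h_0=0$. Given $h=h_{s-1}$, put $h_s=h+u$. Here $u=u_\xi$ comes from Lemma 2, applied to $M^s,N^s,\rho_s/2,\sigma_s$ and $\mathbb B/s$. Then
$$f_s^2-f_{s-1}^2=2h(\phi^2u)+\phi^2u^2,$$
$$f_s^3-f_{s-1}^3=3\phi h^2(\phi^2u)+3\phi^3hu^2+\phi^3u^3.$$
The functions $h$ and $\phi$ are entire and do not depend on $\xi$. By (1) and Lemma 2, we can choose $\xi$ so that the following hold.

* $|f_s^l-f_{s-1}^l|_s\le2^{-s}$ for $l=2,3$.
* At some point of $\mathbb B/s$, some directional derivative of $f_s$, of order $j_s$ say, has modulus at least $s\sigma_s^{j_s}N^s_{j_s}+1$.
* All directional derivatives of $f_s-f_{s-1}$ of order at most $\max\{s,j_1,\dots,j_{s-1}\}$ are bounded by $2^{-s}$ on $\mathbb B$.

By the third condition, $f_s$ converges in $C^\infty(\mathbb B)$ to some $f$. The second and third conditions give $[f]_s\ge s$. The first gives $|f^l|_s\le|f_s^l|_s+1<\infty$ for $l=2,3$. This proves (7) and completes the proof of Theorem A. ∎

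## 5. Optimality of the factor $p+q$

Call a function $F$, holomorphic for large $|t|$, a *model of type $(\ell,j,\nu)$* if:

* $F=\Phi+ct^{-j}+O(t^{-j-1})$, where $\Phi$ is a monic polynomial of degree $\ell$, $j\ge1$ and $c\ne0$;
* $F^p$ is a polynomial;
* $F^q/Q=1+O(t^{-\nu})$ for some polynomial $Q$.

If $P,Q$ are monic of degrees $p\ell,q\ell$ and $P^q/Q^p=1+O(t^{-\nu})$, then the branch $F=P^{1/p}\sim t^\ell$ satisfies the last two conditions.

We use the sharpness of Davenport's bound, proved by Zannier [Z] and earlier by Stothers [S] for $(p,q)=(2,3)$:

> For every $\ell\ge1$ there are monic $P,Q\in\mathbb C[t]$ of degrees $p\ell,q\ell$ with $\deg(P^q-Q^p)=(pq-p-q)\ell+1$.

This makes $\nu/\ell$ close to $b$. We must also make $j$ small compared with $\ell$.

**Lemma 3.** *For every $\kappa<b$ there is a model with $\nu>\kappa(\ell+j)$.*

*Proof.* Choose $\ell$ with $\nu:=b\ell-1>\kappa\ell$. Take $P,Q$ as above and put $F=P^{1/p}$. The function $F^q-Q$ is not identically zero and is $O(t^{1-p\ell})$, so $F$ is not a polynomial. Thus $F$ is a model of some type $(\ell,j,\nu)$. The polynomial $P-\Phi^p$ has leading term $pc\,t^{(p-1)\ell-j}$. Consequently
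$$0<\ell+j\le p\ell<\nu.\tag{10}$$
For each $L\ge2$ we construct a model of type $(L\ell,j',L\nu)$ with $j'\le j$. Taking $L$ large then proves the lemma.

*Step 1: gluing $L$ copies of the roots.* Let $z$ run through the roots of $P$, with weight $r_z=q$, and the roots of $Q$, with weight $r_z=-p$. Roots are counted with multiplicity. Put $S_l=\sum_zr_zz^l$. We have $S_0=0$ and
$$\log(P^q/Q^p)=-\sum_{l\ge1}\frac{S_l}{l\,t^l}.$$
Hence $S_l=0$ for $l<\nu$, and $S_\nu\ne0$.

Let $\psi$ be monic of degree $L$, with distinct roots $x_1,\dots,x_L$. Put $\zeta_1=e^{2\pi i/\nu}$ and $\zeta_s=1$ for $s\ge2$. Define local biholomorphisms $\theta_s^0$ by
$$\theta_s^0(0)=x_s,\qquad\psi(\theta_s^0(w))=\zeta_sw.$$
For small $y\in\mathbb C^{L\nu}$, put $\theta_s(w)=\theta_s^0(w)+\sum_{l=1}^\nu y_{sl}w^l$. For a polynomial $A$, define
$$\Lambda_{\tau,y}(A)=\frac1{S_\nu\tau^\nu}\sum_s\sum_zr_zA(\theta_s(\tau z)).$$
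This is holomorphic in $(\tau,y)$ near $0$. Its value at $\tau=0$ is $\sum_s[w^\nu]A(\theta_s(w))$, where $[w^\nu]$ denotes the Taylor coefficient. Since $\zeta_s^\nu=1$,
$$\Lambda_{0,0}(A)=\sum_s\operatorname{Res}_{x_s}\frac{A\psi'}{\psi^{\nu+1}}=0\qquad\text{if }\deg A<L\nu.\tag{11}$$

The map $y\mapsto(\Lambda_{0,y}(t^l))_{l=1}^{L\nu}$ has invertible differential at $0$. Indeed, a vector $\dot y$ in the kernel satisfies
$$\sum_s[w^\nu]\Big(A'(\theta_s^0(w))\sum_{l=1}^\nu\dot y_{sl}w^l\Big)=0$$
for all $A'$ of degree less than $L\nu$. By Hermite interpolation, the $L$ series $A'\circ\theta_s^0$ can be prescribed arbitrarily modulo $w^\nu$. Hence $\dot y=0$.

The implicit function theorem gives a holomorphic $y(\tau)$ with $y(0)=0$ and $\Lambda_{\tau,y(\tau)}(t^l)=\Lambda_{0,0}(t^l)$ for $1\le l\le L\nu$. With $y=y(\tau)$, put
$$P_\tau(t)=\prod_s\prod_{P(z)=0}(t-\theta_s(\tau z)),\qquad Q_\tau(t)=\prod_s\prod_{Q(z)=0}(t-\theta_s(\tau z)).$$
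By (11), their weighted power sums of order less than $L\nu$ vanish. Thus $P_\tau^q/Q_\tau^p=1+O(t^{-L\nu})$.

*Step 2: a nonzero negative coefficient.* For small $\tau$, the function
$$F_\tau=P_\tau^{1/p}=\psi^\ell\,(P_\tau/\psi^{p\ell})^{1/p}$$
is holomorphic outside small discs around the $x_s$. It tends to $\psi^\ell$ as $\tau\to0$.

The quotient $P_\tau(\theta_s(w))/\prod_{P(z)=0}(w-\tau z)$ is holomorphic and nonzero near $(w,\tau)=(0,0)$. So on a small fixed circle $|w|=r$,
$$F_\tau(\theta_s(w))=H_s(w,\tau)\,\tau^\ell F(w/\tau),$$
where $H_s$ is holomorphic near $\{|w|\le r\}\times\{0\}$. Letting $\tau\to0$ shows that $H_s(w,0)=\zeta_s^\ell$. On the same circle, $\tau^\ell F(w/\tau)$ is a polynomial in $w$ plus $c\tau^{\ell+j}w^{-j}+O(\tau^{\ell+j+1})$.

Deform a large circle to the $L$ curves $\theta_s(\{|w|=r\})$. For any polynomial $A$, this gives
$$\frac1{2\pi i}\oint AF_\tau\,dt=c\,\tau^{\ell+j}\sum_s\zeta_s^{\ell+j}\operatorname{Res}_{x_s}\frac A{\psi^j}+O(\tau^{\ell+j+1}).$$
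Take $A=(t-x_1)^{j-1}$. Since $L\ge2$, the residues of $A/\psi^j$ add up to zero. The sum above therefore equals $(\zeta_1^{\ell+j}-1)\psi'(x_1)^{-j}$, which is nonzero by (10). Hence, for small $\tau\ne0$, one of the coefficients of $t^{-1},\dots,t^{-j}$ in $F_\tau$ is nonzero. So $F_\tau$ is the required model. ∎

**Proof of Theorem C.** Fix a model $F$ as in Lemma 3. For $0<\varepsilon<1$ and small $\delta/\varepsilon>0$, put
$$u(x)=\delta^\ell F\Big(\frac{x+i\varepsilon}\delta\Big).$$
Then $u^p$ is a polynomial of fixed degree with bounded coefficients. The function $u^q$ is such a polynomial plus an error $O(\delta^\nu|x+i\varepsilon|^{q\ell-\nu})$. This error is $O((\delta/\varepsilon)^\nu)$ on the complex $\varepsilon/2$-neighbourhood of $[-1,1]$. By Cauchy's estimates,
$$|(u^p)^{(n)}|+|(u^q)^{(n)}|\le C+C\,n!\,(2/\varepsilon)^n(\delta/\varepsilon)^\nu\quad\text{on }[-1,1],\ n\ge0.\tag{12}$$

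Write $F=\Phi+\sum_{l\ge j}c_lt^{-l}$, where $c_j=c$ and $|c_l|\le C^l$. For $k>\ell$,
$$u^{(k)}(0)=(-1)^kk!\sum_{l\ge j}\binom{l+k-1}kc_l\,\delta^{\ell+l}(i\varepsilon)^{-l-k}.$$
Consecutive binomial coefficients here have ratio at most $k+1$. So the first term dominates when $k\delta/\varepsilon$ is small enough, and then
$$|u^{(k)}(0)|\ge\tfrac12|c|\,\delta^{\ell+j}\varepsilon^{-k}.\tag{13}$$

For part 1, let $n=\lceil\kappa k\rceil$. If $k$ is large, there is $\alpha$ with
$$1+\frac n\nu\le\alpha<\frac k{\ell+j}.$$
Take $\delta=\varepsilon^\alpha$ and write $u=u_\varepsilon$. As $\varepsilon\to0$, the powers $u_\varepsilon^p,u_\varepsilon^q$ stay bounded in $C^n[-1,1]$ by (12). By (13), $|u_\varepsilon^{(k)}(0)|\to\infty$.

For part 2, define $u_\varepsilon$ instead by taking $\varepsilon=e^{-T}$ and $\delta=e^{-\alpha T^2}$, where
$$\frac1{4\lambda\nu}<\alpha<\frac1{4\kappa\lambda(\ell+j)}.$$
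As $T\to\infty$,
$$\sup_nn!\,(2/\varepsilon)^ne^{-\lambda n^2}=\exp\Big(\frac{(1+o(1))T^2}{4\lambda}\Big).$$
So (12) shows that $u_\varepsilon^p,u_\varepsilon^q$ stay bounded in $\|\cdot\|_{G^\lambda,1,[-1,1]}$. Apply (13) with $k=\lfloor T/(2\kappa\lambda)\rfloor$. For each fixed $\sigma>0$,
$$\|u_\varepsilon\|_{G^{\kappa\lambda},\sigma,\{0\}}\ge\exp\Big(\Big(\frac1{4\kappa\lambda}-\alpha(\ell+j)+o(1)\Big)T^2\Big)\to\infty.$$

In both cases, choose Gevrey cutoffs $\chi_s$ with disjoint supports, with $\operatorname{supp}\chi_s\subset(0,1/s)$, and with $\chi_s=1$ near a point $x_s$. Put
$$f(x)=\sum_s\beta_s\chi_s(x)\,u_{\varepsilon_s}(x-x_s).$$
First choose $\beta_s>0$ so that the $p$th and $q$th powers of the $s$th term have norm at most $2^{-s}$ for all small $\varepsilon_s$. The norm is that of $C^n(\mathbb R)$ in part 1 and $\|\cdot\|_{G^\lambda,2,\mathbb R}$ in part 2. Then choose $\varepsilon_s$ so that $|f^{(k)}(x_s)|\ge s$ in part 1, or $\|f\|_{G^{\kappa\lambda},s,\{x_s\}}\ge s$ in part 2.

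Since the supports are disjoint, $f^p$ and $f^q$ have the required regularity. Since $x_s\to0$, the germ of $f$ at $0$ is not $C^k$ in part 1, and is not in $\mathcal E_1^{\{G^{\kappa\lambda}\}}$ in part 2. ∎
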